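# Branching rules for all solitonic modules of the conformal pairs associated to symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cellini, Kac, Möseneder Frajria and Papi decomposed the level one modules of $\widehat{so(\mathfrak p)}$ over $\widehat{\mathfrak k}$ for every symmetric pair $\mathfrak g=\mathfrak k\oplus\mathfrak p$. These modules are the local objects of a much larger fusion category of solitonic modules. We classify all simple objects of that category, uniformly in the pair, and determine their branching rules, quantum dimensions and fusion graphs. They are labelled by lattice points in half-open boxes. For the adjoint embedding of any simple Lie algebra they are given by Macdonald polynomials at $(q,t)=(-1,0)$.

## 1. Introduction

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the eigenspace decomposition of an indecomposable involution $\sigma\ne1$ of a complex semisimple Lie algebra. Either $\mathfrak g$ is simple, or $\mathfrak g=\mathfrak k\oplus\mathfrak k$ (the *adjoint case*). Let $A$ be the level one vertex algebra of $so(\mathfrak p)$. It is a conformal extension of a vertex algebra $V$ attached to $\mathfrak k$. The main theorem of [CKMP] decomposes the three or four simple $A$-modules over $V$.

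Now $A$ is an algebra in the modular category $\mathcal C$ of $V$-modules. Ordinary $A$-modules are only the *local* objects of the fusion category $\mathcal C_A$ of all $A$-modules in $\mathcal C$. This category is known as the category of solitons, or the quantum subgroup, of the embedding. For $(E_8)_{30}\subset so(248)_1$ it has 384 simple objects, of which four are local. We extend the branching rules of [CKMP] to every simple object of $\mathcal C_A$.

**Previous results.**

* The local modules were treated again by affine Dirac operators in [KMP]. Intermediate vertex algebras were studied in [KMPX].
* The *number* of simple objects of $\mathcal C_A$ follows from general theory [BEK]; see also [KORS].
* The simple objects were known in small examples [X, CRT], in cases governed by level-rank duality [OS], and for $sl_N\subset sl_{N(N\pm1)/2}$ [L, LR, EK].
* For the adjoint embedding of $sl_N$, Edie-Michell and Wenzl [EW], building on [ES], found the simple objects, their dimensions, and their fusion with the defining representation.
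* For adjoint embeddings of types $B,C,D$, Bergquist [B] gave diagrammatic presentations, omitting the spinorial sectors. That paper finds the simple objects in a stable range and leaves the general case open.
* A conjectural lattice rule of [DGPS] labels the vacua of two-dimensional adjoint QCD by weights with Dynkin labels 0 or 1.

**What is new.** Theorems 1 and 2 classify the simple objects for all symmetric pairs, including the exceptional ones and all spinorial sectors. They give the branching rule of each simple object and its fusion with every $V$-module. Theorem 3 gives a closed form for all adjoint embeddings, where our labels are exactly the weights with Dynkin labels 0 or 1.

The formulas of [CKMP] are an input to the proof. The method borrows the idea of minimal $K$-types from Vogan [V], and the key estimate is modelled on Parthasarathy's Dirac inequality [P]. In equal rank, the $\mathfrak g$-integral labels are the weights introduced by Steinberg [St].

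## 2. Statement of results

### Roots and weights

Let $\mathfrak h$ be a Cartan subalgebra of $\mathfrak k$. Its centralizer is a Cartan subalgebra of $\mathfrak g$. Let $\Delta_{\mathfrak k}$ and $\Delta_{\mathfrak p}$ be the sets of nonzero $\mathfrak h$-weights of $\mathfrak k$ and $\mathfrak p$. Their union $\Sigma$ is a possibly non-reduced root system. Its Weyl group $W$ is the $\sigma$-fixed part of the Weyl group of $\mathfrak g$.

Identify $E=\mathbb R\Sigma$ with the $\sigma$-fixed real weights of $\mathfrak g$. Use the inner product dual to *half* the Killing form of $\mathfrak g$, and put $\alpha^\vee=2\alpha/(\alpha,\alpha)$.

Fix a $\sigma$-stable positive system of $\mathfrak g$. It gives closed chambers $C\subset C_{\mathfrak k}$ for $W$ and $W_{\mathfrak k}$. Put $W^1=\{w\in W:wC\subset C_{\mathfrak k}\}$.

Let $I$ be the set of $\sigma$-orbits of simple roots. For $i\in I$, let $\beta_i$ be the corresponding simple root of $\Sigma$, and let $\omega_i$ be the sum of the fundamental weights of $\mathfrak g$ in the orbit. Let $I_c$ be the set of two-element orbits, and put
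$$d=|I_c|=\operatorname{rk}\mathfrak g-\operatorname{rk}\mathfrak k,\qquad \rho=\sum_{i\in I}\omega_i,\qquad \zeta_J=\tfrac12\sum_{j\in J}\omega_j\quad(J\subset I_c).$$
Write $\zeta=\zeta_{I_c}$ and $\zeta_j=\zeta_{\{j\}}$. Each $\zeta_j$ is the restriction of a fundamental weight of $\mathfrak g$. Our normalization gives
$$0<(\rho,\alpha)<1\qquad(\alpha\in\Sigma^+).\tag{1}$$

Let $\Lambda=\bigoplus\mathbb Z\omega_i$. Its dual lattice $M$ is the projection to $E$ of the coroot lattice of $\mathfrak g$. Put $\Gamma=M\cap\Delta_{\mathfrak k}^{\perp}$, which is zero unless $\mathfrak k$ has a centre. Put $M_{\mathfrak k}=\mathbb Z\Delta_{\mathfrak k}^\vee\oplus\Gamma$, let $P$ be its dual lattice, and set
$$\widehat W_{\mathfrak k}=W_{\mathfrak k}\ltimes M_{\mathfrak k},\qquad \mathfrak A=\{\xi\in E:0<(\xi,\alpha)<1\text{ for all }\alpha\in\Delta_{\mathfrak k}^+\},$$
$$P_+=P\cap C_{\mathfrak k},\qquad P_\ell=\{\nu\in P:\nu+\rho_{\mathfrak k}\in\mathfrak A\}.$$

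Fix $\gamma$ in the interior of $C$ such that $(\cdot,\gamma)$ is injective on $P$. Put
$$\varphi(\nu)=\max_{w\in W}(\nu,w\gamma),\qquad \kappa(\nu)=\big(\varphi(\nu),(\nu,\gamma)\big).$$
Write $\nu\prec\mu$ if $\kappa(\nu)<\kappa(\mu)$ lexicographically. This is a total order on $P$ in which each element has finitely many predecessors.

### Modules

Let $V\subset A$ be the affine vertex algebra of $[\mathfrak k,\mathfrak k]$ tensored with the lattice vertex algebra $V_\Gamma$. When $\mathfrak k$ has a centre, $V_\Gamma$ extends its Heisenberg algebra inside $A$, by the boson–fermion correspondence. The simple $V$-modules are the $L_\nu$ with $\nu\in P_\ell$, taken modulo $\Gamma$.

Let $F_\nu=A\otimes L_\nu\in\mathcal C_A$ be the free module. Let $\Pi$ be the vector module of $A$, and write $\Pi X=\Pi\otimes X$. Thus $\Pi^2\cong1$. Let $S$ be a simple spin module. Put
$$\operatorname{Hom}^*(X,Y)=\operatorname{Hom}(X,Y)\oplus\operatorname{Hom}(X,\Pi Y).$$
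The *minimal weight* of $X$ is the least $\nu\in P_\ell$ such that $L_\nu$ occurs in $X\oplus\Pi X$.

### The classification

For $w\in W^1$, define
$$\mathcal M_w=\Big\{w\sum_i x_i\omega_i\in P:\ x_i\in[0,1)\text{ if }w\beta_i>0,\quad x_i\in(0,1]\text{ if }w\beta_i<0\Big\}.$$
These sets are disjoint (Lemma 1). Let $\mathcal M$ be their union. For $\mu=w\sum x_i\omega_i\in\mathcal M_w$, put
$$\lambda(\mu)=w\rho-\rho_{\mathfrak k}-\mu,\qquad J(\mu)=\{j\in I_c:x_j\ge\tfrac12\},\qquad e(\mu)=|J(\mu)|.$$
Let $\mathcal M^0=\{\mu\in\mathcal M:e(\mu)=0\}$. By Lemma 1, $\mu^0:=\mu-\zeta_{J(\mu)}$ lies in $\mathcal M^0$.

**Theorem 1.**

(a) *For each $\mu\in\mathcal M$ there is a simple summand $X_\mu$ of $F_\mu$, unique up to $\Pi$, such that $X_\mu\otimes F_{\lambda(\mu)}$ contains $S$ or $\Pi S$. Its minimal weight is $\mu$. Every simple object of $\mathcal C_A$ is $X_\mu$ or $\Pi X_\mu$ for exactly one $\mu\in\mathcal M$, called its label.*

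(b) *Let $Y_\mu$ be the sum of the simple summands of $F_\mu$ with label $\mu$. Then $\operatorname{End}^*(Y_\mu)$ is the Clifford superalgebra on $e(\mu)$ generators. Hence $Y_\mu$ has length $2^{\lfloor e(\mu)/2\rfloor}$, and $\Pi X_\mu\cong X_\mu$ if and only if $e(\mu)$ is odd.*

### The branching rules

Let $R=\mathbb R[P]^{W_{\mathfrak k}}$, with its basis of irreducible characters $\chi_\nu$, $\nu\in P_+$. For $f=\sum f_\eta e^\eta$, put $f^*=\sum f_\eta e^{-\eta}$ and $f(x)=\sum f_\eta e^{-2\pi i(\eta,x)}$.

Call $s:P\to\mathbb Z$ *alternating* if $s(w\xi)=\det(w)s(\xi)$ for all $w\in\widehat W_{\mathfrak k}$. For such $s$, put $\langle f\rangle_s=\sum f_\eta s(\rho_{\mathfrak k}+\eta)$. Weyl's character formula gives
$$\langle\chi_\lambda f\rangle_s=\sum_\eta f_\eta\,s(\lambda+\rho_{\mathfrak k}+\eta).\tag{2}$$

We need two affine Weyl groups containing $\widehat W_{\mathfrak k}$.

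* $W_{\rm NS}$ is generated by the reflections in the hyperplanes $(x,\alpha)\in\mathbb Z$ for $\alpha\in\Delta_{\mathfrak k}$, and $(x,\alpha)\in\frac12+\mathbb Z$ for $\alpha\in\Delta_{\mathfrak p}$.
* $W_{\rm R}$ is generated by the reflections in the hyperplanes $(x,\alpha)\in\mathbb Z$ for $\alpha\in\Sigma$.

Let $s_+$ and $s_{\rm R}$ be the alternating functions that agree on $\mathfrak A\cap P$ with the indicator functions of $W_{\rm NS}\rho_{\mathfrak k}$ and $W_{\rm R}\rho$. Let $s_-(w\rho_{\mathfrak k})=\det w$ for $w\in W_{\rm NS}$, and let $s_-=0$ elsewhere. Define
$$B_\pm(f,f')=\langle f\,f'^*\rangle_{s_\pm}.$$

Apply Gram–Schmidt, in the order $\prec$ and without normalizing, to $(\chi_\mu)_{\mu\in\mathcal M}$ for $B_+$, and to $(\chi_\mu)_{\mu\in\mathcal M^0}$ for $B_-$. We will see that both Gram matrices are positive definite. Call the resulting polynomials $G^+_\mu$ and $G^-_\mu$, and put
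$$H_\mu=2^{-\lfloor e(\mu)/2\rfloor}G^+_\mu .$$
These polynomials are determined by the root data.

**Theorem 2.** *Each $X_\mu$ can be chosen in its $\Pi$-orbit so that the following hold for $\nu\in P_\ell$ and $\epsilon\in\{0,1\}$.*

(a) *Branching rules:*
$$[\Pi^\epsilon X_\mu:L_\nu]=\tfrac12B_+(\chi_\nu,H_\mu)+\tfrac{(-1)^\epsilon}2\,\delta_{e(\mu),0}\,B_-(\chi_\nu,G^-_{\mu^0}).$$

(b) *Fusion graphs:*
$$[F_\nu\otimes X_{\tau}:\Pi^\epsilon X_\mu]=\tfrac12B_+(\chi_\nu H_{\tau},H_\mu)+\tfrac{(-1)^\epsilon}2\,\delta\,B_-(\chi_\nu G^-_{\tau^0},G^-_{\mu^0}).$$
*Here $\delta=1$ if $J(\tau)=J(\mu)$ and this set has even size, and $\delta=0$ otherwise.*

(c) *The quantum dimension of $X_\mu$ is $H_\mu(\rho_{\mathfrak k})$, and*
$$\dim\operatorname{Hom}^*(X_\mu\otimes X_{\mu'},X_{\mu''})=B_+(H_\mu H_{\mu'},H_{\mu''}).$$

For $\mu=0$, part (a) is the formula of [CKMP] for the basic and vector modules. Part (c) gives the product of two arbitrary simple objects only up to $\Pi$. Parts (a) and (b) have no such ambiguity.

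**Theorem 3.** *Suppose that $\mathfrak g=\mathfrak k\oplus\mathfrak k$, or that $(\mathfrak g,\mathfrak k)$ is $(sl_{2n},sp_{2n})$, $(so_{2n+2},so_{2n+1})$ or $(E_6,F_4)$. Then $\mathcal M=\{\zeta_J:J\subset I_c\}$. The $\zeta_j$ are fundamental weights of $\mathfrak k$, and in the adjoint case all fundamental weights occur.*

*Let $\mathbf P_\mu(q)$ be the Macdonald polynomial at $t=0$, as in §8. In Theorem 2 one may replace $H_{\zeta_J}$ by $2^{-\lfloor|J|/2\rfloor}\mathbf P_{\zeta_J}(-1)$. In particular, if $J\neq\emptyset$ and $\mathbf P_{\zeta_J}(-1)=\sum c_\eta e^\eta$, then*
$$[X_{\zeta_J}:L_\nu]=2^{-\lfloor|J|/2\rfloor-1}\sum_\eta c_\eta\,s_+(\nu+\rho_{\mathfrak k}-\eta).$$

## 3. Known results used in the proofs

**Categories.** The category $\mathcal C$ is modular [H]. The algebra $A$ is connected and étale, and its local modules are the ordinary $A$-modules [HKL, CKM]. The category $\mathcal C_A$ is fusion, the free module functor is monoidal, and $\dim\operatorname{Hom}(F_\nu,X)=[X:L_\nu]$ [KO].

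Write $\mathcal C_A^0$ for the category of local modules. The Drinfeld centre of $\mathcal C_A$ is $\mathcal C\boxtimes(\mathcal C_A^0)^{\rm rev}$, with forgetful functor $L_\nu\boxtimes T\mapsto F_\nu\otimes T$ [DMNO, Cor. 3.30]. The adjoint of this functor sends $1$ to a central object whose underlying object is $\bigoplus_{X\text{ simple}}X\otimes X^*$ [ENO, Prop. 5.4].

**Fusion in $\mathcal C$.** By the Kac–Walton formula [K, Ch. 13], there is a homomorphism from $R$ onto the Verlinde algebra. It sends $\chi_\nu$ to $\det(w)[L_{\nu'}]$ if $\nu'+\rho_{\mathfrak k}=w(\nu+\rho_{\mathfrak k})\in\mathfrak A$ for some $w\in W_{\mathfrak k}\ltimes\mathbb Z\Delta_{\mathfrak k}^\vee$, and to $0$ otherwise. In the first case $\nu'$ is a weight of $\chi_\nu$.

**The local branching rules.** Put $\mathcal E=(W_{\rm NS}\rho_{\mathfrak k}\cap\mathfrak A)/\Gamma$ and $\mathcal E_{\rm R}=(W_{\rm R}\rho\cap\mathfrak A)/\Gamma$. In our notation, [CKMP, Theorem 3.5, Propositions 4.1 and 4.7, and §5] say that
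$$[A:L_\nu]\pm[\Pi:L_\nu]=s_\pm(\nu+\rho_{\mathfrak k}),\qquad [S\oplus\Pi S:L_\nu]=2^{\lceil d/2\rceil}s_{\rm R}(\nu+\rho_{\mathfrak k}).\tag{3}$$
Here $W_{\rm NS}$ is the Weyl group of the twisted affine algebra $\widehat L(\mathfrak g,\sigma)$. The point $\rho_{\mathfrak k}$ represents its Weyl vector $\widehat\rho$, so it lies in the open fundamental alcove. We also recall that $S^*\otimes S$ is $1$ for $d$ even and $1\oplus\Pi$ for $d$ odd.

**Modular invariance.** Restriction from $A$ to $V$ intertwines the modular matrices [KW]. Hence the unitary modular matrix $\mathsf S$ of $V$ satisfies
$$\mathsf S([A]-[\Pi])=2^{d/2}\sum_{\xi\in\mathcal E_{\rm R}}[L_{\xi-\rho_{\mathfrak k}}].\tag{4}$$
Taking norms, and using $\mathsf S_{\nu,\xi-\rho_{\mathfrak k}}=\mathsf S_{0,\xi-\rho_{\mathfrak k}}\chi_\nu(\xi)$, we get
$$|\mathcal E|=2^d|\mathcal E_{\rm R}|,\qquad B_-(f,f')=2^{d/2}\sum_{\xi\in\mathcal E_{\rm R}}\mathsf S_{0,\xi-\rho_{\mathfrak k}}\,f(\xi)\overline{f'(\xi)}.\tag{5}$$

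**Two Grothendieck algebras.** Let $K$ be the real Grothendieck algebra of $\mathcal C_A$, and let $K^\pm=K/(\Pi\mp1)$. Give $K^\pm$ the inner product
$$(X,Y)_\pm=\dim\operatorname{Hom}(X,Y)\pm\dim\operatorname{Hom}(X,\Pi Y).$$
Choosing one simple object in each $\Pi$-orbit gives an orthogonal basis of $K^+$. The chosen objects with $\Pi X\not\cong X$ form an orthonormal basis of $K^-$, and the others vanish there. Multiplication by $X^*$ is adjoint to multiplication by $X$.

The free module functor gives a homomorphism $f\mapsto F_f$ from $R$ to the centre of $K$. By (3),
$$(F_f,F_{f'})_\pm=B_\pm(f,f'),\qquad (F_f,S)_+=2^{\lceil d/2\rceil}\langle f\rangle_{s_{\rm R}}.\tag{6}$$

## 4. Three lemmas on weights

The maximum defining $\varphi(x)$ is attained exactly at those $w$ with $x\in wC$. Thus $\varphi$ is convex and $W$-invariant, and
$$\varphi(x+y)\le\varphi(x)+\varphi(y),\quad\text{with equality iff $x,y$ lie in a common chamber.}\tag{7}$$
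By convexity, every weight $\eta\ne\nu$ of $\chi_\nu$ satisfies $\eta\prec\nu$. Consequently
$$\chi_\nu\chi_{\nu'}\in\chi_{\nu+\nu'}+\sum_{\eta\prec\nu+\nu'}\mathbb Z\chi_\eta.\tag{8}$$

**Lemma 1.**

(a) *The sets $\mathcal M_w$ are disjoint, and $|\mathcal M|=[W:W_{\mathfrak k}][P:\Lambda]=|\mathcal E|$.*

(b) *If $\mu\in\mathcal M$, then $\mu$ and $\lambda(\mu)$ lie in $P_\ell$.*

(c) *If $w\in W^1$ and $j\in I_c$, then $w\beta_j>0$ and $w\zeta_j=\zeta_j$. Hence $(\mu,J)\mapsto\mu+\zeta_J$ is a bijection $\mathcal M^0\times2^{I_c}\to\mathcal M$ that preserves $w$, and*
$$\kappa(\nu+\zeta_J)=\kappa(\nu)+\kappa(\zeta_J)\qquad(\nu\in P_+).\tag{9}$$

*Proof.* (a) If $\mu\in\mathcal M_w$, then $\mu+\varepsilon\gamma$ is interior to $wC$ for small $\varepsilon>0$. This proves disjointness. Each half-open box is a fundamental domain for $\Lambda$, so $|\mathcal M_w|=[P:\Lambda]$.

The orbit of $\rho_{\mathfrak k}$ is free, so $|\mathcal E|=[W_{\rm NS}:\widehat W_{\mathfrak k}]$. The group of linear parts of $W_{\rm NS}$ is $W$. We claim that its translation lattice is $M$.

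Let $a$ be a root of $\mathfrak g$ not of the form $b+\sigma b$ with $b$ a root, and let $\alpha$ be its restriction. The number $c=(\alpha,\alpha)/(a,a)$ is $1$, $\frac12$ or $\frac14$, according as $\sigma a=a$, $\sigma a\perp a$, or $a+\sigma a$ is a root. In the first case $\alpha$ lies in exactly one of $\Delta_{\mathfrak k},\Delta_{\mathfrak p}$. In the other cases it lies in both, and in the third case also $2\alpha\in\Delta_{\mathfrak p}$.

So in each case $(x,\alpha)$ changes by $c$ between consecutive walls orthogonal to $\alpha$. The corresponding translation is $c\alpha^\vee$, which is the projection of $a^\vee$. These vectors generate $M$, proving the claim. Therefore $|\mathcal E|=[W:W_{\mathfrak k}][M:M_{\mathfrak k}]$, and $[M:M_{\mathfrak k}]=[P:\Lambda]$ by duality.

(b) The weight $\xi=w\rho-\mu=w\sum(1-x_i)\omega_i$ lies in $wC\subset C_{\mathfrak k}$. Suppose that $\alpha\in\Delta_{\mathfrak k}^+$ is orthogonal to $\xi$. Then $\alpha$ is a nonnegative combination of the $w\beta_i$ with $x_i=1$. These are negative roots, which is a contradiction. So $\lambda(\mu)=\xi-\rho_{\mathfrak k}$ is dominant. Since $\mu$ is also dominant and $\mu+\lambda(\mu)+\rho_{\mathfrak k}=w\rho$, (1) gives the assertion.

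(c) The root $w\beta_j$ is the restriction of a root not fixed by $\sigma$, so it lies in $\Delta_{\mathfrak k}$. It is positive on the interior of $wC\subset C_{\mathfrak k}$. Hence $w\beta_j>0$.

Let $w'$ be the shortest element with $w'\zeta_j=w\zeta_j$. Then $w'\beta_i>0$ for $i\ne j$. It follows that $w\zeta_j+\varepsilon\gamma$ is interior to $w'C$, so $w'\in W^1$. Then also $w'\beta_j>0$, which forces $w'=1$.

The bijection now follows from the definition of $\mathcal M_w$, since $\zeta_j\in P$. Equation (9) follows from (7), since $\zeta_J$ lies in every chamber contained in $C_{\mathfrak k}$. ∎

**Lemma 2.** *Let $W_a=W\ltimes M_a$ be an affine Weyl group. Let $\varrho\in C$ lie in an open alcove with vertex $0$. If $x\in W_a\varrho$, then $\varphi(x)\ge\varphi(\varrho)$, with equality only for $x\in W\varrho$.*

*Proof.* If $x\notin W\varrho$, some wall $(\cdot,\alpha)=c$ satisfies $(x,\alpha)>c>0$. The reflection $x'$ of $x$ in this wall lies strictly between $x$ and $s_\alpha x$. These two points lie in no common chamber, so $\varphi(x')<\varphi(x)$ by (7). The orbit has only finitely many points with $\varphi\le\varphi(x)$. Repeating the step therefore ends in $W\varrho$. ∎

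**Lemma 3.** *Let $W_a\supset\widehat W_{\mathfrak k}$ and $\varrho$ be as in Lemma 2. Let $s$ be alternating, equal to $\pm1$ on $W_a\varrho$ and zero elsewhere. Suppose that either $\varrho=\rho$ and $\mu\in\mathcal M_w$, or $\varrho=\rho-\zeta$ and $\mu\in\mathcal M_w\cap\mathcal M^0$. Put $\lambda=w\varrho-\rho_{\mathfrak k}-\mu$, which is $\lambda(\mu)$ or $\lambda(\mu+\zeta)$ respectively. Then*
$$\langle\chi_\lambda\chi_\nu\rangle_s=0\quad(\nu\in P_+,\ \nu\prec\mu),\qquad\langle\chi_\lambda\chi_\mu\rangle_s=\pm1.$$

*Proof.* Put $\xi=w\varrho-\mu$. Then $\xi=w\sum y_i\omega_i$ with all $y_i\ge0$, and $w\beta_i<0$ for every $i$ in $D=\{i:y_i=0\}$. By (2), it suffices to show that $\xi+\eta\in W_a\varrho$ implies $\eta\succeq\mu$.

By (7) and Lemma 2,
$$\varphi(\xi)+\varphi(\eta)\ge\varphi(\xi+\eta)\ge\varphi(\varrho)=\varphi(\xi)+\varphi(\mu).$$
If $\varphi(\eta)>\varphi(\mu)$ we are done. Otherwise both inequalities are equalities. Then $\xi+\eta=w'\varrho$ for some $w'\in W$, and $\xi\in w'C$.

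Since also $\xi\in wC$, we have $w'=wz$ with $z$ in the parabolic subgroup $W_D$. Now $z\varrho-\varrho$ is a nonpositive combination of the $\beta_i$ with $i\in D$. So $\eta-\mu=w(z\varrho-\varrho)$ is a nonnegative combination of positive roots. Thus $(\eta,\gamma)\ge(\mu,\gamma)$. ∎

## 5. Proof of Theorem 1(a)

By (1), Lemma 3 applies to $W_{\rm R}$, $\rho$ and $s_{\rm R}$. With (6), it gives for $\mu\in\mathcal M$ and $\nu\in P_+$:
$$(F_{\chi_\nu}F_{\lambda(\mu)},S)_+=\begin{cases}0,&\nu\prec\mu,\\2^{\lceil d/2\rceil},&\nu=\mu.\end{cases}\tag{10}$$
So some simple summand $X$ of $F_\mu$ has $S$ or $\Pi S$ in $X\otimes F_{\lambda(\mu)}$.

Take any such $X$, and suppose that $L_\nu$ occurs in $X\oplus\Pi X$. Then $X$ or $\Pi X$ occurs in $F_\nu$, so $(F_\nu F_{\lambda(\mu)},S)_+>0$. Hence $\nu\succeq\mu$, and $X$ has minimal weight $\mu$. Different $\mu$ therefore give different $\Pi$-orbits.

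It remains to show that there are only $|\mathcal M|$ orbits. Let $T$ run over the simple local modules and $\nu$ over $P_\ell/\Gamma$. The facts about the centre in §3 give
$$\bigoplus_{X\text{ simple}}X\otimes X^*\cong\bigoplus_{\nu,T}[T:L_\nu]\;F_\nu\otimes T^*.$$
Apply $\dim\operatorname{Hom}(\,\cdot\,,1\oplus\Pi)$. On the left, each $\Pi$-orbit contributes $2$. On the right, (3), (5) and Lemma 1(a) give
$$\sum_{\nu,T}[T:L_\nu]\,[T\oplus\Pi T:L_\nu]=|\mathcal E|+2^d|\mathcal E_{\rm R}|=2|\mathcal M|.$$
This proves both completeness and uniqueness. ∎

A simple summand of $F_\nu$ contains $L_\nu$. Together with the Kac–Walton formula, this shows:
$$\text{for }\nu\in P_+,\ F_{\chi_\nu}\text{ involves only simple objects with labels }\preceq\nu.\tag{11}$$
Hence $(F_\mu)_{\mu\in\mathcal M}$ is a basis of $K^+$, triangular with respect to the orthogonal basis $(X_\mu)$. So the $G^+_\mu$ exist, and
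$$F_{G^+_\mu}=Y_\mu\quad\text{in }K^+.\tag{12}$$

## 6. Proof of Theorem 1(b)

The object $\Pi$ is central and has self-braiding $-1$. So $\operatorname{Hom}^*$ makes $\mathcal C_A$ a monoidal supercategory [BE]. This is the fermion condensation also used in [B].

Put $\mathcal B_\mu=\operatorname{End}^*(Y_\mu)$ and $N_\mu=\dim\mathcal B_\mu=(Y_\mu,Y_\mu)_+$. The superalgebra $\mathcal B_\mu$ is simple. It is $\mathrm{Mat}(a|b)$ if $Y_\mu=aX_\mu\oplus b\,\Pi X_\mu$ with $\Pi X_\mu\not\cong X_\mu$. It is the queer matrix algebra $Q(a)$ if $Y_\mu=aX_\mu$ with $\Pi X_\mu\cong X_\mu$.

**Step 1: products.** Let $\mu\in\mathcal M$ and let $J\subset I_c$ be disjoint from $J(\mu)$. We claim that
$$\text{the part of }Y_\mu\otimes Y_{\zeta_J}\text{ with label }\mu+\zeta_J\text{ is isomorphic to }Y_{\mu+\zeta_J}.\tag{13}$$
By (8) and (11), this holds with $F_\mu\otimes F_{\zeta_J}$ in place of $Y_\mu\otimes Y_{\zeta_J}$. The difference is a sum of products of simple objects with labels $\nu\preceq\mu$ and $\nu'\preceq\zeta_J$, at least one inequality being strict. Such a product involves only labels $\preceq\nu+\nu'$. By (7) and (9), $\nu+\nu'\prec\mu+\zeta_J$. This proves (13).

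Restricting endomorphisms to this part gives a unital homomorphism
$$\mathcal B_\mu\,\widehat\otimes\,\mathcal B_{\zeta_J}\to\mathcal B_{\mu+\zeta_J}.$$
It is injective, because a graded tensor product of finite-dimensional simple complex superalgebras is simple. By induction,
$$\widehat{\bigotimes}_{j\in J(\mu)}\mathcal B_{\zeta_j}\ \text{ embeds in }\ \mathcal B_\mu.\tag{14}$$

**Step 2: $N_{\zeta_j}\ge2$.** Take a fundamental $\mathfrak g$-module whose highest weight restricts to $\zeta_j$, and let $f\in R$ be its restricted character. It is $W$-invariant. The weight $\zeta_j$ has multiplicity one, and every other weight is $\prec\zeta_j$. So $f=\chi_{\zeta_j}+$ lower terms.

The weights of $f$ pair integrally with every $\alpha^\vee$, $\alpha\in\Sigma$. So $f$, as a function on $E$, is $W_{\rm R}$-invariant. It is therefore constant on $\mathcal E_{\rm R}$. By (5) and (6), $F_f$ is a multiple of the unit object in $K^-$. The unit object has label $0$.

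If $N_{\zeta_j}=1$, then $Y_{\zeta_j}$ is simple and not fixed by $\Pi$. By (11), it has nonzero coefficient in $F_f\in K^-$. This is a contradiction.

With (14), we obtain $N_\mu\ge2^{e(\mu)}$ for every $\mu$.

**Step 3: a volume bound.** Let $\mathcal L\subset K^+$ be the lattice with basis $(F_\mu)_{\mu\in\mathcal M}$, and let $v$ be its covolume. By (12), $v^2=\prod_\mu N_\mu$. Put
$$u_\mu=2^{-\lceil d/2\rceil}S\,F_{\lambda(\mu)}^*\in K^+ .$$
By (6), $(F_\nu,u_\mu)_+$ is an integer for every $\nu\in P_\ell$. By (10), the matrix of these integers for $\nu,\mu\in\mathcal M$ is unitriangular. So $(u_\mu)$ is a basis of the dual lattice of $\mathcal L$, and every $F_\nu$ lies in $\mathcal L$.

In particular the $F^*_{\lambda(\mu)}$ span a sublattice of $\mathcal L$, of covolume at least $v$. The formula for $S^*\otimes S$ shows that multiplication by $2^{-\lceil d/2\rceil}S$ scales lengths in $K^+$ by $2^{-d/2}$. Hence $v^{-1}\ge2^{-d|\mathcal M|/2}v$, that is,
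$$\prod_\mu N_\mu\le2^{d|\mathcal M|/2}=\prod_\mu2^{e(\mu)}.$$
The last equality follows from Lemma 1(c).

Comparing with Step 2 gives $N_\mu=2^{e(\mu)}$ for all $\mu$. So each $\mathcal B_{\zeta_j}$ is the Clifford superalgebra on one generator, and (14) is an isomorphism. The length and type of $Y_\mu$ follow from the description of $\mathcal B_\mu$ above. ∎

## 7. Proof of Theorem 2

By (12) and Theorem 1(b),
$$F_{H_\mu}=X_\mu\quad\text{in }K^+.\tag{15}$$
We need a corresponding formula in $K^-$.

Let $\mu\in\mathcal M^0$ and let $|J|$ be even. The objects $Y_{\zeta_J}$ and $Y_{\mu+\zeta_J}$ have the same length. So (13) gives
$$X_{\zeta_J}F_\mu=\pm X_{\mu+\zeta_J}+(\text{lower labels})\quad\text{in }K^-.\tag{16}$$
For $J=\emptyset$, this shows that the $F_\mu$ with $\mu\in\mathcal M^0$ are independent in $K^-$. Hence the $G^-_\mu$ exist.

Let $R^-$ be the image of $R$ in $K^-$. By (5) and Lemma 1, $\dim R^-\le|\mathcal E_{\rm R}|=|\mathcal M^0|$. So these $F_\mu$ form a basis of $R^-$.

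**Proposition 4.** *If $\mu\in\mathcal M^0$ and $|J|$ is even, then $X_{\zeta_J}F_{G^-_\mu}=\pm X_{\mu+\zeta_J}$ in $K^-$.*

*Proof.* If $d=0$, then $\mathcal M^0=\mathcal M$, and this follows from (16) by Gram–Schmidt. Assume $d>0$, so that $\mathfrak k$ is semisimple. By (16) and (9), the left side is $\pm X_{\mu+\zeta_J}$ plus terms with lower labels. We show that it involves no lower labels.

*Step 1: a translate of $s_-$.* Number the simple roots $\alpha_0,\dots,\alpha_n$ of $\widehat L(\mathfrak g,\sigma)$ as in [K], and regard them as affine functions on $E$. The gradients of $\alpha_1,\dots,\alpha_n$ form a base of $\Sigma_f=\{\alpha\in\Sigma:2\alpha\notin\Sigma\}$. This is clear in the adjoint case; for the other cases see [CKMP, §4.2].

Let $y$ be the common zero of $\alpha_1,\dots,\alpha_n$. Since $\widehat\rho(\alpha_i^\vee)=1$, the vector $\rho_{\mathfrak k}-y$ is the Weyl vector of this base. The simple coroots of $\Sigma_f\cap\Sigma^+$ are the sums over $\sigma$-orbits of simple coroots of $\mathfrak g$, so its Weyl vector is $\rho-\zeta$. Thus $\rho_{\mathfrak k}-y\in W(\rho-\zeta)$. In particular $y\in P$.

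Translation by $-y$ conjugates $W_{\rm NS}$ to $W\ltimes M$, which contains $\widehat W_{\mathfrak k}$. Therefore $t(\xi)=s_-(\xi+y)$ is alternating. It satisfies the hypotheses of Lemma 3 with $W_a=W\ltimes M$ and $\varrho=\rho-\zeta$.

*Step 2: a unit of $R^-$.* For $x\in P$, put $\widehat s(x)=\sum_{\xi\in P/M_{\mathfrak k}}s(\xi)e^{-2\pi i(\xi,x)}$. Then $\widehat t(x)=e^{2\pi i(y,x)}\widehat s_-(x)$. By (4) and the Kac–Peterson formula for $\mathsf S$ [K, Ch. 13], the support of $\widehat s_-$ is $\widehat W_{\mathfrak k}\mathcal E_{\rm R}$.

Both transforms are $W_{\mathfrak k}$-anti-invariant. So $e^{2\pi i(y,x)}$ is $W_{\mathfrak k}$-invariant on this support. It therefore agrees there with the virtual character
$$u=\sum_{w\in W_{\mathfrak k}}w\left(\frac{e^{-y}}{\prod_{\alpha\in\Delta_{\mathfrak k}^+}(1-e^{-\alpha})}\right).$$
Thus $\widehat t=u\,\widehat s_-$, which says that
$$\langle f\rangle_t=B_-(f,u)\qquad(f\in R).\tag{17}$$

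Also $|u|=1$ on $\mathcal E_{\rm R}$, so $F_uF_{u^*}=1$ in $K^-$ by (5). Multiplication by $F_u$ on $K^-$ is therefore given by an orthogonal integer matrix, which is a signed permutation matrix. Since $F_u\in R^-$, comparing leading terms in (16) gives $\tau\in\mathcal M^0$ with
$$F_u=\pm X_\tau,\qquad X_{\zeta_J}F_u=\pm X_{\tau+\zeta_J}.\tag{18}$$

*Step 3: $\lambda(\tau+\zeta)=0$.* Write $\lambda=\lambda(\tau+\zeta)$. By (17), $t(\tau+\rho_{\mathfrak k})=(F_\tau,F_u)_-\ne0$. So (7) and Lemma 2 give
$$\varphi(\tau)+\varphi(\rho_{\mathfrak k})\ge\varphi(\rho-\zeta)=\varphi(\tau)+\varphi(\lambda+\rho_{\mathfrak k}).$$
Choose $w\in W^1$ with $\rho_{\mathfrak k}\in wC$. Then $\varphi(\lambda+\rho_{\mathfrak k})\ge\varphi(\rho_{\mathfrak k})+(\lambda,w\gamma)$, so $(\lambda,w\gamma)\le0$. But $\lambda$ is dominant and $w\gamma$ is strictly dominant for the semisimple algebra $\mathfrak k$. Hence $\lambda=0$.

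It follows that $\lambda(\tau+\zeta_J)=\zeta-\zeta_J$. By Theorem 1(a),
$$X_{\tau+\zeta_J}\otimes F_{\zeta-\zeta_J}\ \text{ contains $S$ or $\Pi S$.}\tag{19}$$

*Step 4: the lower bound on labels.* For $\mu'\in\mathcal M^0$, put $Z_{\mu'}=F_uF^*_{\lambda(\mu'+\zeta)}\in R^-$. By (17) and Lemma 3, $(F_\nu,Z_{\mu'})_-$ is $0$ for $\nu\prec\mu'$ and $\pm1$ for $\nu=\mu'$. So the $Z_{\mu'}$ with $\mu'\succeq\mu$ form a basis of the orthogonal complement in $R^-$ of $\{F_\nu:\nu\in\mathcal M^0,\ \nu\prec\mu\}$. In particular $F_{G^-_\mu}$ is a linear combination of them.

By (18),
$$X_{\zeta_J}Z_{\mu'}=\pm X_{\tau+\zeta_J}F^*_{\lambda(\mu'+\zeta)}.$$
Suppose that the label $\nu$ occurs in the tensor product on the right. Then $X_{\tau+\zeta_J}$ occurs, up to $\Pi$, in $F_\nu\otimes F_{\lambda(\mu'+\zeta)}$. By (19),
$$(F_\nu F_{\zeta-\zeta_J}F_{\lambda(\mu'+\zeta)},S)_+\ne0 .$$
Now (8) and (10) give $\nu+\zeta-\zeta_J\succeq\mu'+\zeta$. By (9), $\nu\succeq\mu'+\zeta_J\succeq\mu+\zeta_J$, as required. ∎

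Take $X_0=1$, choose the other $X_{\zeta_J}$ arbitrarily, and choose the remaining representatives so that all signs in Proposition 4 are $+$. For $|J|$ even, multiplication by $X_{\zeta_J}$ is then an $R$-linear isometry from $R^-$ onto the span of the $X_\mu$ with $J(\mu)=J$. Objects with $e(\mu)$ odd vanish in $K^-$. Hence, for all $\tau,\mu\in\mathcal M$,
$$(F_\nu X_\tau,X_\mu)_-=\delta\,B_-(\chi_\nu G^-_{\tau^0},G^-_{\mu^0}).$$
By (15) and (6),
$$(F_\nu X_\tau,X_\mu)_+=B_+(\chi_\nu H_\tau,H_\mu).$$
Half the sum and half the difference of these equations give part (b). Part (a) is the case $\tau=0$.

Part (c) follows from (15) and (6). For the dimension formula, note that quantum dimension factors through $K^+$ and takes the value $f(\rho_{\mathfrak k})$ on $F_f$. ∎

## 8. Proof of Theorem 3

For these pairs $\Sigma=\Delta_{\mathfrak k}$, so $W^1=\{1\}$. The fundamental weights of $\mathfrak k$ are the $\zeta_j$ for $j\in I_c$ and the $\omega_i$ for $i\notin I_c$. Hence $\mathcal M=\{\zeta_J:J\subset I_c\}$.

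For $g$ in the maximal torus, put
$$D(q)=\prod_{m\ge1}\det\nolimits_{\mathfrak k}(1-q^{2m}g)\,\det\nolimits_{\mathfrak p}(1-q^{2m-1}g)\in R[[q]].$$
Let $(f,f')_q$ be the coefficient of $\chi_0$ in $ff'^*D(q)$, where $*$ fixes $q$. Up to a scalar, this is Macdonald's scalar product at $t=0$ [M]. It is the untwisted product in the adjoint case and the twisted one in the other cases.

The Macdonald polynomials $\mathbf P_\mu(q)$ are pairwise orthogonal for this product, and
$$\mathbf P_\mu(q)\in\chi_\mu+\sum_{\nu<\mu}\mathbb Z[q]\,\chi_\nu ,$$
where $<$ is the dominance order. The coefficients are polynomials because $\mathbf P_\mu(q)$ is the graded character of a local Weyl module [CI].

The character of $A\oplus\Pi$, graded by $2L_0$, is $\prod_m\det_{\mathfrak p}(1+q^{2m-1}g)$. Apply the Weyl–Kac formula to each of its summands in (3). This gives
$$D(-q)=\sum_{\nu\in P_+}s_+(\nu+\rho_{\mathfrak k})\,q^{|\nu+\rho_{\mathfrak k}|^2-|\rho_{\mathfrak k}|^2}\chi_\nu .$$
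Since $D^*=D$, it follows that for $f,f'\in R$ the series $(f,f')_q$ is a polynomial in $q$, with value $B_+(f,f')$ at $q=-1$.

Let $\mu\in\mathcal M$. If $\nu\prec\mu$, then $\chi_\nu$ is a $\mathbb Z[q]$-combination of polynomials $\mathbf P_{\nu'}(q)$ with $\nu'\ne\mu$. So $(\mathbf P_\mu(q),\chi_\nu)_q=0$. Setting $q=-1$ shows that $F_{\mathbf P_\mu(-1)}$ is orthogonal in $K^+$ to all $F_\nu$ with $\nu\prec\mu$. It is therefore orthogonal to all simple objects with labels $\prec\mu$.

By (11), $F_{\mathbf P_\mu(-1)}$ equals $Y_\mu$ plus a combination of such objects. Hence it equals $Y_\mu=F_{G^+_\mu}$, so the replacement in Theorem 2 is valid. The last formula of Theorem 3 follows from Theorem 2(a) and (2). ∎

## 9. Examples

**The pair $(sl_3,so_3)$.** Here $V$ is $\widehat{sl}_2$ at level 10. In Dynkin labels, $\rho=4$, $\zeta=2$ and $\mathcal M=\{0,1,2,3\}$, with $e=0,0,1,1$. The polynomials $H_\mu$ are $1,\ \chi_1,\ \chi_2,\ \chi_3-\chi_1$. Theorem 2 gives
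$$X_0=L_0+L_6,\qquad\Pi X_0=L_4+L_{10},$$
$$X_1=L_1+L_5+L_7,\qquad\Pi X_1=L_3+L_5+L_9,$$
$$X_2=L_2+L_4+L_6+L_8,\qquad X_3=L_3+L_7 .$$
These are the six vertices of the known $E_6$ fusion graph.

**The adjoint embedding of $sl_N$.** Subsets $J\subset\{1,\dots,N-1\}$ are the same as strict partitions with parts less than $N$. Theorem 1 gives one simple object for $|J|$ odd and two for $|J|$ even, in agreement with [EW].

**Two exceptional cases.** For the adjoint embedding of $E_8$ there are 256 labels and 384 simple objects, all given by Theorem 3. For $(E_8,so_{16})$ there are $135\cdot2=270$ labels and 540 simple objects.

## References

* [B] A. Bergquist, *Clifford BMW categories and conformal embeddings of types B, C and D*, arXiv:2611.07221.
* [BE] J. Brundan, A. Ellis, *Monoidal supercategories*, Comm. Math. Phys. 351 (2017).
* [BEK] J. Böckenhauer, D. Evans, Y. Kawahigashi, *Chiral structure of modular invariants for subfactors*, Comm. Math. Phys. 210 (2000).
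* [CI] V. Chari, B. Ion, *BGG reciprocity for current algebras*, Compos. Math. 151 (2015).
* [CKM] T. Creutzig, S. Kanade, R. McRae, *Tensor categories for vertex operator superalgebra extensions*, Mem. Amer. Math. Soc. 295 (2024).
* [CKMP] P. Cellini, V. Kac, P. Möseneder Frajria, P. Papi, *Decomposition rules for conformal pairs associated to symmetric spaces and abelian subalgebras of $\mathbb Z_2$-graded Lie algebras*, Adv. Math. 207 (2006).
* [CRT] R. Coquereaux, R. Rais, E. H. Tahri, *Exceptional quantum subgroups for the rank two Lie algebras $B_2$ and $G_2$*, arXiv:1001.5416.
* [DGPS] R. Dempsey, A.-M. Glück, S. Pufu, B. Søgaard, *Vacuum structure of gapped QCD$_2$ theories from the infinite Hamiltonian lattice*, arXiv:2601.16262.
* [DMNO] A. Davydov, M. Müger, D. Nikshych, V. Ostrik, *The Witt group of non-degenerate braided fusion categories*, J. Reine Angew. Math. 677 (2013).
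* [EK] C. Edie-Michell, J. Katumba, *Classification of 1-super-transitive quantum subgroups in type A*, arXiv:2601.11431.
* [ENO] P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005).
* [ES] C. Edie-Michell, N. Snyder, *Interpolation categories for conformal embeddings*, arXiv:2503.13641.
* [EW] C. Edie-Michell, H. Wenzl, *Hecke–Clifford algebras at roots of unity and conformal embeddings*, arXiv:2504.07201.
* [H] Y.-Z. Huang, *Rigidity and modularity of vertex tensor categories*, Commun. Contemp. Math. 10 (2008).
* [HKL] Y.-Z. Huang, A. Kirillov Jr., J. Lepowsky, *Braided tensor categories and extensions of vertex operator algebras*, Comm. Math. Phys. 337 (2015).
* [K] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.
* [KMP] V. Kac, P. Möseneder Frajria, P. Papi, *On the kernel of the affine Dirac operator*, Mosc. Math. J. 8 (2008).
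* [KMPX] V. Kac, P. Möseneder Frajria, P. Papi, F. Xu, *Conformal embeddings and simple current extensions*, arXiv:1210.6602.
* [KO] A. Kirillov Jr., V. Ostrik, *On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{sl}_2$ conformal field theories*, Adv. Math. 171 (2002).
* [KORS] Z. Komargodski, K. Ohmori, K. Roumpedakis, S. Seifnashri, *Symmetries and strings of adjoint QCD$_2$*, arXiv:2008.07567.
* [KW] V. Kac, M. Wakimoto, *Modular and conformal invariance constraints in representation theory of affine algebras*, Adv. Math. 70 (1988).
* [L] Z. Liu, *Yang–Baxter relation planar algebras*, arXiv:1507.06030.
* [LR] Z. Liu, C. Ryba, *The Grothendieck ring of a family of spherical categories*, Comm. Math. Phys. 396 (2022).
* [M] I. G. Macdonald, *Orthogonal polynomials associated with root systems*, Sém. Lothar. Combin. 45 (2000).
* [OS] V. Ostrik, M. Sun, *Level-rank duality via tensor categories*, arXiv:1208.5131.
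* [P] R. Parthasarathy, *Dirac operator and the discrete series*, Ann. of Math. 96 (1972).
* [St] R. Steinberg, *On a theorem of Pittie*, Topology 14 (1975).
* [V] D. Vogan, *The algebraic structure of the representations of semisimple Lie groups I*, Ann. of Math. 109 (1979).
* [X] F. Xu, *New braided endomorphisms from conformal inclusions*, Comm. Math. Phys. 192 (1998).
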